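\documentclass{amsproc}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}
\title[$q$-Hermite moments of Koornwinder densities]{On the $q$-Hermite moments of
Askey--Wilson densities in many variables and with many parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $q$-Hermite moments of the Koornwinder density, that is of the
Askey--Wilson density in $N$ variables, for every $N$ and all $-1<q,t<1$. The answer
is a single finite sum of skew Macdonald polynomials. For $N=1$ it reduces to a formula
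of Szab\l owski. We then allow any number $m$ of parameters in place of four and give
the moments as explicit series. They are rational functions of the parameters exactly
when $m\le 4$, or $q=0$, or $t=0$ and $m\le 2N+2$. In all other cases they are
transcendental. We also find the exact rate of convergence of the associated
Poisson--Mehler type expansion and interpret the moments as conditional expectations.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the moments of the multivariate and many-parameter versions of the
Askey--Wilson (AW) density. That density is the $q$-Hermite density multiplied by four
generating functions of the $q$-Hermite polynomials. For parameters forming two
conjugate pairs, Szab\l owski \cite[Theorems 2 and 3]{S1} computed the integrals of the
$q$-Hermite polynomials against it and used them to expand it in a series of
Poisson--Mehler type. These integrals are also conditional expectations in a Markov
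chain, given the two neighbouring states.

The conjugacy assumption was removed in \cite{S2,S3}. In \cite{S2} the same problem was
posed for $m\ge5$ generating functions, and it was asked whether the moments still have
a compact form resembling the one for $m\le4$. The total mass of such weights is studied
in \cite{ISV,IW}, and the ordinary AW moments in \cite{CSSW,KS}. All these papers
concern one variable.

In $N$ variables the AW density is replaced by the Koornwinder density \cite{Ko}, which
has a second base $t$. Its moments are known to be rational functions of the four
parameters. For $t=q$ they are determinants of one-variable moments, and in this case
Cho, Kim, Kim, Lee, Liu and Song \cite{C} recently found an explicit formula and the
minimal denominator for the moments of Schur polynomials. For general $t$ the closest
work is that of Rains \cite{R1}. It contains connection coefficients for Koornwinder
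polynomials, from which the $q$-Hermite moments can be obtained as iterated sums by
changing one parameter at a time.

We solve the problem of \cite{S1} for all $N$, $t$ and $m$. For $m=4$ we give the
moments as one finite sum and find their exact denominator (Theorem \ref{main}). For
arbitrary $m$ we give a series and determine all cases in which the moments are rational,
or even algebraic (Theorem \ref{many}). In particular, for $N=1$ and $q\ne0$ no formula
of the kind found in \cite{S1,S2} exists for $m\ge5$. The expansion of the density holds
in all cases, with a sharp rate (Theorem \ref{expansion}). Finally, the formula
for conditional moments survives in dimension $N\ge2$ when one of the two conditioning
points is arbitrary and the other is a geometric progression. It cannot remain
polynomial when both are arbitrary (Theorem \ref{two}).

Two of our tools are close to results of Rains, and we claim no more for them than
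their short proofs. Theorem \ref{structure} is a degenerate form of connection formulae
like those in \cite{R1}. Theorem \ref{PM}, as well as identity \eqref{key} below, is a
trigonometric counterpart of a property of his elliptic interpolation kernel \cite{R2}.

Section \ref{aux} fixes the notation and lists the known facts that we use. The results
are stated in Section \ref{results}, and Section \ref{open} says what we have not
settled. The longer proofs are in Section \ref{proofs}.

\section{Auxiliary results}\label{aux}

Throughout, $N\ge1$, $-1<q,t<1$ and $T=t^{N-1}$, so that $T=1$ for $N=1$. We write
$(a)_n=\prod_{i=0}^{n-1}(1-aq^i)$ and $(a,b)_n=(a)_n(b)_n$. A sign $\pm$ in an exponent
indicates a product over all choices of signs. For example
$(ax^{\pm})_\infty=(ax,a/x)_\infty$ and $(1-ax^\pm)=(1-ax)(1-a/x)$.

Partitions $\lambda,\mu,\nu$ have at most $N$ parts. We put
\[
[u]_\lambda=\prod_{i=1}^N(ut^{N-i})_{\lambda_i},\qquad
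g(u)=\prod_{i=1}^N\frac1{(ut^{N-i})_\infty},\qquad
\kappa_\lambda=[t]_\lambda\prod_{s\in\lambda}
\frac{1-q^{\alpha(s)+1}t^{l(s)}}{1-q^{\alpha(s)}t^{l(s)+1}},
\]
where $\alpha(s)$ and $l(s)$ are the arm and leg lengths of the cell $s$.

For $x\in(\CC^*)^N$ let
\begin{gather*}
\Delta(x)=\prod_j(x_j^{\pm2})_\infty\prod_{i<j}(x_i^\pm x_j^\pm)_\infty,\qquad
\Theta(x)=\prod_{i<j}(tx_i^\pm x_j^\pm)_\infty,\\
f(x)=\frac1{2^NN!}\prod_{i=1}^N\frac{(q,t^i)_\infty}{(t)_\infty}\cdot
\frac{\Delta(x)}{\Theta(x)},\qquad
\varphi_a(x)=\prod_j\frac1{(ax_j^\pm)_\infty}.
\end{gather*}
Integrals are taken over the torus $\TT^N$ with respect to the Haar probability
measure, and $\av F=\int Ff$. The function $f$ is the $q$-Hermite density. The
Koornwinder density is proportional to $\varphi_a\varphi_b\varphi_c\varphi_df$. For
$N=1$ and $x=e^{i\theta}$ it is the AW density, and $t$ plays no role.

Let $W$ be the group of permutations and inversions of the variables, and let $\LL$ be
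the space of $W$-invariant Laurent polynomials. It has the basis of orbit sums
$\mathsf m_\lambda$. Let $\LL_n$ be the span of those with $|\lambda|\le n$. The
\emph{leading form} of $F\in\LL_n$ is $\lim_{s\to\infty}s^{-n}F(sx)$. It vanishes if and
only if $F\in\LL_{n-1}$.

For $a,b\in(-1,1)$ the \emph{Al-Salam--Chihara polynomial} $Q_\lambda(x|a,b)$ is the
Koornwinder polynomial with parameters $(a,b,0,0)$. It equals $\mathsf m_\lambda$ plus a
combination of the $\mathsf m_\mu$ with $\mu<\lambda$ in the dominance order, and it is
orthogonal to these $\mathsf m_\mu$ with respect to $\varphi_a\varphi_bf$. The
\emph{$q$-Hermite polynomials} are $H_\lambda=Q_\lambda(\cdot|0,0)$. For $N=1$ they are
the continuous $q$-Hermite polynomials $h_n(\cos\theta|q)$. By $P_\lambda$ we denote
the Macdonald polynomial $P_\lambda(x_1,\dots,x_N;q,t)$.

\begin{proposition}\label{known}
i) We have $\av1=1$, and for $|a|,|b|,|c|,|d|<1$
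\[
\av{\varphi_a\varphi_b\varphi_c\varphi_d}
=g(ab)g(ac)g(ad)g(bc)g(bd)g(cd)/g(Tabcd).
\]

ii) For $|a_1|,\dots,|a_{2N+2}|<1$,
\[
\int\Delta\,\varphi_{a_1}\cdots\varphi_{a_{2N+2}}
=\frac{2^NN!}{(q)_\infty^N}\,
\frac{(a_1\cdots a_{2N+2})_\infty}{\prod_{r<s}(a_ra_s)_\infty}.
\]

iii) $\av{Q_\lambda Q_\mu\varphi_a\varphi_b}
=\delta_{\lambda\mu}\,\kappa_\lambda[ab]_\lambda\,g(ab)$.

iv) The leading form of $Q_\lambda\in\LL_{|\lambda|}$ is $P_\lambda$.

v) Let $0<q<1$, let $\sigma_j$ be the substitution $x_j\mapsto qx_j$, and put
\[
\DD_{a,b}=\sum_{j=1}^N\sum_{\epsilon=\pm1}A_j(x_j^\epsilon)(\sigma_j^\epsilon-1),\qquad
A_j(w)=\frac{(1-aw)(1-bw)}{(1-w^2)(1-qw^2)}\prod_{l\ne j}
\frac{(1-twx_l^\pm)}{(1-wx_l^\pm)}.
\]
Then $\DD_{a,b}Q_\lambda=E_\lambda Q_\lambda$, where
$E_\lambda=\sum_jt^{j-1}(q^{-\lambda_j}-1)$.
\end{proposition}

\begin{proof}
Assertions i) and ii) are Gustafson's integrals \cite{G1,G2}. Assertion v) and the
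orthogonality are in \cite{Ko}. The norms are the case $c=d=0$ of the formula proved in
\cite{vD,Sa}, and again in \cite[Section 5]{R1}. For iv) see \cite{R1}. These results
are usually stated for $0<q,t<1$. For the full range see the next remark.
\end{proof}

\begin{remark}\label{generic}
The coefficients of $Q_\lambda$ are real analytic in $(q,t)\in(-1,1)^2$, since they solve
a linear system with a positive definite analytic Gram matrix. The coefficients of
Macdonald polynomials are analytic there too, their poles lying on curves $q^it^j=1$ with
$i,j\ge0$. So an identity between these objects holds on the whole square once it holds
on a dense subset of an open set. We call $(q,t)\in(0,1)^2$ \emph{generic} if the
numbers $E_\lambda$ are pairwise distinct. For fixed $q$ this excludes only countably
many $t$.
\end{remark}

Our formulae use the following polynomials. For two finite lists $\ba,\bb$ of numbers
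define $G_{\lambda/\mu}$ and $S_{\lambda/\mu}$ by
\begin{equation}\label{defG}
P_\mu(x)\prod_{j=1}^N\frac{\prod_{b\in\bb}(bx_j)_\infty}{\prod_{a\in\ba}(ax_j)_\infty}
=\sum_\lambda G_{\lambda/\mu}(\ba;\bb)P_\lambda(x),\qquad
S_{\lambda/\mu}=\frac{\kappa_\lambda}{\kappa_\mu}G_{\lambda/\mu}.
\end{equation}
We omit $\mu$ or $\bb$ when it is empty.

\begin{proposition}\label{skew}
i) $S_{\lambda/\mu}(\ba;\bb)$ is $[t]_\lambda/[t]_\mu$ times the skew Macdonald function
$P_{\lambda/\mu}$, evaluated at the power sums
$p_k=(\sum_{a\in\ba}a^k-\sum_{b\in\bb}b^k)/(1-t^k)$. It is a homogeneous polynomial of
degree $|\lambda|-|\mu|$, and it vanishes unless $\mu\subset\lambda$.

ii) $\sum_\mu S_{\lambda/\mu}(\ba;\bb)S_{\mu/\nu}(\ba';\bb')
=S_{\lambda/\nu}(\ba,\ba';\bb,\bb')$, and
$S_{\lambda/\nu}(\ba;\ba)=\delta_{\lambda\nu}$.

iii) $S_\lambda(a)\ne0$ if $at\ne0$.

iv) If $\nu=(\lambda_1+k,\lambda_2,\dots,\lambda_N)$, then $G_{\nu/\lambda}(a)=a^k/(q)_k$.
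\end{proposition}

\begin{proof}
Assertion i) follows from the Cauchy identity and the definition of skew functions
\cite[VI.4, VI.7]{M}. Assertion ii) is immediate from \eqref{defG}. By
\cite[VI, (6.17)]{M},
\[
S_\lambda(a)=a^{|\lambda|}t^{\sum_i(i-1)\lambda_i}[t]_\lambda
\prod_{s\in\lambda}(1-q^{\alpha(s)}t^{l(s)+1})^{-1},
\]
which gives iii). For iv), compare the lexicographically largest monomials of degree
$|\lambda|+k$ in \eqref{defG}.
\end{proof}

Finally we need some estimates. Put $\|x\|=\max_j\max(|x_j|,|x_j|^{-1})$ and
$\Omega_R=\{x:\|x\|<R\}$.

\begin{lemma}\label{est}
i) The numbers $\kappa_\lambda$ lie between two positive constants.

ii) There is a constant $\gamma=\gamma(N,q,t)$ such that
$|H_\lambda(x)|\le\gamma(1+|\lambda|)^\gamma\|x\|^{|\lambda|}$.

iii) Let $F$ be $W$-invariant and holomorphic in $\Omega_R$, where $R>1$. Then
$\av{FH_\lambda}=O(r^{|\lambda|})$ for every $r>1/R$, and
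$F=\sum_\lambda\av{FH_\lambda}H_\lambda/\kappa_\lambda$ absolutely and locally uniformly
in $\Omega_R$.
\end{lemma}

The proof is in Section \ref{proofs}. By this lemma the \emph{Poisson--Mehler kernel}
\[
K_\rho(x,y)=\sum_\lambda\frac{\rho^{|\lambda|}}{\kappa_\lambda}H_\lambda(x)H_\lambda(y)
\]
converges for $|\rho|\,\|x\|\,\|y\|<1$. On the torus it satisfies
$\av{K_\rho(\cdot,y)}=1$ and
$\av{K_{\rho_1}(\cdot,y)K_{\rho_2}(\cdot,z)}=K_{\rho_1\rho_2}(y,z)$.

\section{Main results}\label{results}

We begin with the structure of the polynomials. For $N=1$ the formulae in i) are those
of \cite{IRS,BMS}.

\begin{theorem}\label{structure}
i) We have
\[
H_\lambda=\sum_{\mu\subset\lambda}S_{\lambda/\mu}(a,b)\,Q_\mu(\cdot|a,b),\qquad
Q_\lambda(\cdot|a,b)=\sum_{\mu\subset\lambda}S_{\lambda/\mu}(\emptyset;a,b)\,H_\mu.
\]
We use the second formula to define $Q_\lambda$ for all complex $a,b$.

ii) If $\max(|a|,|b|)\,\|x\|<1$, then
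\[
Q_\mu(x|a,b)\,\varphi_a(x)\varphi_b(x)
=g(ab)[ab]_\mu\sum_{\lambda\supset\mu}G_{\lambda/\mu}(a,b)H_\lambda(x).
\]

iii) If $uT\ne0$, then $H_\lambda(u,ut,\dots,ut^{N-1})=S_\lambda(u,1/(uT))$.
\end{theorem}

For $\ba=(a_1,\dots,a_m)$ with all $|a_r|<1$ define
\[
M_\lambda(\ba)=\av{H_\lambda\varphi_{a_1}\cdots\varphi_{a_m}},\qquad
C_\lambda(\ba)=M_\lambda(\ba)/M_\emptyset(\ba).
\]
The $C_\lambda$ are the \emph{$q$-Hermite moments}. They are meromorphic in the unit
polydisc and holomorphic at the origin. Since the $H_\lambda$ form a basis of $\LL$,
they determine the moments of all symmetric polynomials in the $x_j+x_j^{-1}$.

For $|c|,|d|<1$ and $|\rho|\,\|y\|<1$ we also define
\[
\phi(x|y,\rho,c,d)=f(x)K_\rho(x,y)\,\frac{g(\rho^2cd)}{g(cd)}\,
\frac{\varphi_c(x)\varphi_d(x)}{\varphi_{\rho c}(y)\varphi_{\rho d}(y)}.
\]

\begin{theorem}\label{main}
i) For all complex $a,b,c,d$ of modulus less than $1$,
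\begin{equation}\label{mainK}
C_\lambda(a,b,c,d)=\sum_{\mu\subset\lambda}S_{\lambda/\mu}(c,d)\,
\frac{[cd]_\mu}{[Tabcd]_\mu}\,S_\mu(a,b;Tabc,Tabd).
\end{equation}
If $t\ne0$, the denominator of this rational function in lowest terms is
$[Tabcd]_\lambda$.

ii) More generally, for all $y,\rho,c,d$ as above,
\begin{equation}\label{mainphi}
\int H_\lambda(x)\phi(x|y,\rho,c,d)\,dx=\sum_{\mu\subset\lambda}S_{\lambda/\mu}(c,d)\,
\frac{[cd]_\mu}{[\rho^2cd]_\mu}\,\rho^{|\mu|}Q_\mu(y|\rho c,\rho d).
\end{equation}
In particular $\phi$ has total mass $1$.
\end{theorem}

\begin{remark}
Let $N=1$, $\rho=\rho_2$, $c=\rho_1e^{i\eta}$ and $d=\bar c$. Then
\[
S_{(n)/(s)}(c,d)=\frac{(q)_n}{(q)_s(q)_{n-s}}\rho_1^{n-s}h_{n-s}(\cos\eta|q).
\]
After rescaling the variables, \eqref{mainphi} becomes \cite[Lemma 3 ii)]{S1}. Theorem 2
of \cite{S1} is a rearrangement of that formula.
\end{remark}

\begin{remark}
With $e_k$ the elementary symmetric functions of $a,b,c,d$, the first moment is
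\[
C_{(1)}=\frac{1-t^N}{1-t}\cdot\frac{e_1-Te_3}{1-T^2e_4}.
\]
\end{remark}

We pass to any number of parameters.

\begin{theorem}\label{many}
i) For every list $\ba$ and $|c|,|d|<1$ we have, with absolute convergence,
\begin{equation}\label{rec}
M_\lambda(\ba,c,d)=g(cd)\sum_{\mu\subset\lambda}\sum_{\nu\supset\mu}
S_{\lambda/\mu}(c,d)\,[cd]_\mu\,G_{\nu/\mu}(c,d)\,M_\nu(\ba).
\end{equation}
Together with \eqref{mainK} and Proposition \ref{known} i), this expresses
$M_\lambda(a_1,\dots,a_m)$ for $m\ge4$ as an explicit series with
$\lceil(m-4)/2\rceil$ infinite summations over partitions.

ii) Fix $q$, $t$ and any $\lambda\ne\emptyset$. Then $C_\lambda(a_1,\dots,a_m)$ is a
rational function of $a_1,\dots,a_m$ if and only if
\[
m\le4,\qquad\text{or}\qquad q=0,\qquad\text{or}\qquad t=0\ \text{ and }\ m\le2N+2.
\]
In every other case it is transcendental over $\CC(a_1,\dots,a_m)$.
\end{theorem}

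Thus for $q\ne0$ the moments are rational exactly for the weights of Gustafson's two
integrals in Proposition \ref{known}. The moments are also the coefficients of an
expansion of the density.

\begin{theorem}\label{expansion}
Let $0<r=\max_i|a_i|<1$ and $M_\emptyset(\ba)\ne0$. Then
\[
\frac{\varphi_{a_1}(x)\cdots\varphi_{a_m}(x)}{M_\emptyset(\ba)}
=\sum_\lambda\frac{C_\lambda(\ba)}{\kappa_\lambda}H_\lambda(x)
\]
absolutely and locally uniformly in $\Omega_{1/r}$, and in particular uniformly on
$\TT^N$. Moreover $\limsup_{|\lambda|\to\infty}|C_\lambda(\ba)|^{1/|\lambda|}=r$, and
$1/r$ cannot be replaced by a larger radius.
\end{theorem}

\begin{proof}
Lemma \ref{est} iii) gives the expansion and the bound $\limsup\le r$. The left side
has a pole at $x_1=a_i$, where $|a_i|=r$, so it has no holomorphic extension to a larger
$\Omega_R$. If the upper limit were less than $r$, then by Lemma \ref{est} i), ii) the
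series would provide such an extension.
\end{proof}

For a probabilistic interpretation the kernel must be positive. This is clearly so for
small real $\rho$. It also follows for $\rho=t^{k/2}$ from the next formula, which for
$N=1$ is the usual Poisson--Mehler formula with $\rho^2=t$.

\begin{theorem}\label{PM}
For $0<t<1$ and $x,y\in\TT^N$,
\begin{equation}\label{product}
K_{\sqrt t}(x,y)=\frac{(t)_\infty^{2N}}{\prod_{i=1}^N(t^i)_\infty}\cdot
\frac{\Theta(x)\Theta(y)}{\prod_{i,j=1}^N(\sqrt t\,x_i^\pm y_j^\pm)_\infty}.
\end{equation}
Consequently $K_\rho>0$ on the torus for $\rho=t^{k/2}$, $k=1,2,\dots$.
\end{theorem}

\begin{remark}
Suppose that $K_\rho>0$ and that each of the pairs $a,b$ and $c,d$ is real or conjugate.
Let $Y$ have the Koornwinder density with parameters $(a,b,\rho c,\rho d)$. Given $Y=y$,
let $X$ have the density $\phi(\cdot|y,\rho,c,d)$. The joint density is proportional to
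\[
f(y)\varphi_a(y)\varphi_b(y)\,K_\rho(x,y)\,\varphi_c(x)\varphi_d(x)f(x).
\]
Since $\phi(\cdot|x,\rho,a,b)$ has mass $1$, the vector $X$ has the Koornwinder density
with parameters $(\rho a,\rho b,c,d)$. Formula \eqref{mainphi} computes
$\mathbb E(H_\lambda(X)|Y=y)$. This is an $N$-dimensional version of one step of the AW
process of \cite{BW}. For $\rho=\sqrt t$, formula \eqref{product} shows that $\phi$ is
the normalized weight of Proposition \ref{known} ii), with parameters $c$, $d$ and
$\sqrt t\,y_j^{\pm1}$.
\end{remark}

If $K_\rho>0$, then $f(x)K_\rho(x,y)$ is the transition density of a stationary Markov
chain $(X_n)$. For $N=1$ this is the chain of \cite{S1}, and its moments given both
neighbours are polynomials. In our formulae the factor $\varphi_c\varphi_d$ is
proportional to a kernel $K_{\rho'}(\cdot,z)$ at a geometric progression $z$, see
\eqref{frozen}. For $N\ge2$ some restriction of this kind is necessary.

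\begin{theorem}\label{two}
Let $N\ge2$, $qt\ne0$ and $p(x)=\sum_j(x_j+x_j^{-1})$. There is $\rho_0>0$ such that
$K_\rho>0$ on the torus for $0<\rho<\rho_0$, and such that for all but countably many of
these $\rho$ the function
\[
V_\rho(y,z)=\mathbb E\big(p(X_1)^2\,\big|\,X_0=y,\ X_2=z\big)
=\frac{\av{p^2K_\rho(\cdot,y)K_\rho(\cdot,z)}}{K_{\rho^2}(y,z)}
\]
is not a Laurent polynomial.
\end{theorem}

\section{Open problems}\label{open}

\begin{enumerate}
\item We have not determined all $\rho$ for which $K_\rho$ is nonnegative when $N\ge2$.
\item The left side of \eqref{mainK} is symmetric in $a,b,c,d$. Is there a finite sum
that shows both this symmetry and the denominator?
\item For $t=0$ and $m=2N+2$ the moments are given by \eqref{typeI} below, whose
coefficients solve a triangular system. Do they have a form as simple as \eqref{mainK}?
\item Is the exceptional set in Theorem \ref{two} empty?
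\end{enumerate}

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Lemma \ref{est}]
i) Let $s=\max(|q|,|t|)$. Along the $i$-th row of $\lambda$ the arm length takes each of
the values $0,\dots,\lambda_i-1$ once. So the row contributes to $[t]_\lambda$, and to
the numerator and the denominator of the product over cells, factors lying between
$\prod_{k\ge1}(1-s^k)$ and $\prod_{k\ge1}(1+s^k)$. There are at most $N$ rows.

ii) Let $\delta=\prod_j(1-x_j^{\pm2})\prod_{i<j}(1-x_i^\pm x_j^\pm)$. The ratio
$f/\delta$ is bounded below on $\TT^N$ by a positive constant. The irreducible characters
$\chi_\mu$ of $Sp(2N)$ are orthonormal with respect to $\delta/(2^NN!)$. Write
$H_\lambda=\sum_{|\mu|\le|\lambda|}\beta_\mu\chi_\mu$. Then
$\sum|\beta_\mu|^2=O(\av{H_\lambda^2})=O(1)$ by i). Furthermore
$|\chi_\mu(x)|\le\chi_\mu(1,\dots,1)\|x\|^{|\mu|}$. The dimensions $\chi_\mu(1,\dots,1)$
and the number of terms grow polynomially in $|\lambda|$, which gives ii).

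iii) Write $F=\sum F_\mu\mathsf m_\mu$. By Cauchy's estimates $F_\mu=O(r^{|\mu|})$ for
every $r>1/R$. Since $H_\lambda$ is orthogonal to $\LL_{|\lambda|-1}$, we have
\[
|\av{FH_\lambda}|\le2^NN!\sqrt{\kappa_\lambda}\sum_{|\mu|\ge|\lambda|}|F_\mu|.
\]
This gives the asserted decay. By i) and ii) the series converges as stated. The
difference between its sum and $F$ is $W$-invariant, holomorphic and orthogonal to $\LL$.
So it vanishes on $\TT^N$, and hence in $\Omega_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
By Remark \ref{generic} we may assume that $(q,t)$ is generic. For iii) we first multiply
both sides by $T^{|\lambda|}$ to make them analytic in $t$.

i) The idea is to bound the connection coefficients in degree from above by the
difference equation, and from below by orthogonality.

Write $\DD_{a,b}=\DD_0+(a+b)\DD_1+ab\,\DD_2$. Each $\DD_k$ preserves $\LL$, because
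$\DD_{a,b}$ does so for all $a,b$. Replace $x$ by $sx$ and let $s\to\infty$. The
coefficients of $\DD_k$ are then $O(s^{k-4})$ for $\epsilon=1$ and $O(s^{-k})$ for
$\epsilon=-1$. As $k\le2$, we conclude that $\DD_k\LL_n\subset\LL_{n-k}$.

By Proposition \ref{known} iv), $Q_\mu=\sum_\nu r_{\mu\nu}H_\nu$ with
$r_{\mu\nu}=\delta_{\mu\nu}$ for $|\nu|\ge|\mu|$. Comparing the coefficients of $H_\nu$
in $\DD_{a,b}Q_\mu=E_\mu Q_\mu$ gives
\[
(E_\mu-E_\nu)r_{\mu\nu}=(a+b)\sum_{|\nu'|\ge|\nu|+1}d^{(1)}_{\nu'\nu}r_{\mu\nu'}
+ab\sum_{|\nu'|\ge|\nu|+2}d^{(2)}_{\nu'\nu}r_{\mu\nu'},
\]
where the matrices $d^{(k)}$ do not depend on $a,b$. By downward induction on $|\nu|$,
the coefficient $r_{\mu\nu}$ is a polynomial in $a,b$ of degree at most $|\mu|-|\nu|$.
The inverse of this unitriangular matrix has the same property. So
$H_\lambda=\sum_{|\mu|\le|\lambda|}s_{\lambda\mu}Q_\mu$, where $s_{\lambda\mu}$ is a
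polynomial of degree at most $|\lambda|-|\mu|$.

On the other hand, by Proposition \ref{known} iii),
\begin{equation}\label{coef}
\av{H_\lambda Q_\mu\varphi_a\varphi_b}=s_{\lambda\mu}\,\kappa_\mu[ab]_\mu\,g(ab).
\end{equation}
Expand $Q_\mu\varphi_a\varphi_b$ in powers of $a,b$. Its component of degree $k$ in
$(a,b)$ lies in $\LL_{|\mu|+k}$. The leading form of this component is the part of degree
$|\mu|+k$ of $P_\mu(x)/\prod_j(ax_j,bx_j)_\infty$. By \eqref{defG}, the component is
therefore congruent modulo $\LL_{|\mu|+k-1}$ to
\[
\sum_{|\nu|=|\mu|+k}G_{\nu/\mu}(a,b)H_\nu.
\]
Hence the left side of \eqref{coef} is $\kappa_\lambda G_{\lambda/\mu}(a,b)$ plus terms
of degree greater than $|\lambda|-|\mu|$. Since $[ab]_\mu g(ab)$ has constant term $1$,
the polynomial $s_{\lambda\mu}$ is $S_{\lambda/\mu}(a,b)$ plus terms of degree greater
than $|\lambda|-|\mu|$. By the degree bound there are no such terms. This proves the
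first formula. The second follows from Proposition \ref{skew} ii).

ii) Formula \eqref{coef} extends analytically to complex $a,b$, and its right side is
$\kappa_\lambda G_{\lambda/\mu}(a,b)[ab]_\mu g(ab)$. Now apply Lemma \ref{est} iii).

iii) The equation $\DD_{a,b}Q_\mu=E_\mu Q_\mu$ is polynomial in $a,b$, so it holds for
$a=u$ and $b=1/(uT)$. Let $y_j=ut^{j-1}$. For all but finitely many $u$, no denominator
of $\DD_{a,b}$ vanishes at $y$. All numerators do. Indeed, $A_j(y_j)$ contains the factor
$1-ty_j/y_{j+1}=0$ if $j<N$, and $1-by_N=0$ if $j=N$. Likewise $A_j(1/y_j)$ contains
$1-ty_{j-1}/y_j=0$ if $j>1$, and $1-a/y_1=0$ if $j=1$.

So $E_\mu Q_\mu(y|a,b)=0$, and thus $Q_\mu(y|a,b)=0$ for $\mu\ne\emptyset$. By i),
$H_\lambda(y)=S_\lambda(a,b)$. The remaining values of $u$ follow by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
ii) We use Theorem \ref{structure} ii), then the homogeneity of $G_{\lambda/\mu}$, and
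then Theorem \ref{structure} ii) again with parameters $\rho c,\rho d$:
\begin{align}
\av{Q_\mu(\cdot|c,d)\varphi_c\varphi_dK_\rho(\cdot,y)}
&=g(cd)[cd]_\mu\sum_\lambda G_{\lambda/\mu}(c,d)\rho^{|\lambda|}H_\lambda(y)\notag\\
&=g(cd)[cd]_\mu\,\rho^{|\mu|}\sum_\lambda G_{\lambda/\mu}(\rho c,\rho d)H_\lambda(y)\notag\\
&=\frac{g(cd)[cd]_\mu\,\rho^{|\mu|}}{g(\rho^2cd)[\rho^2cd]_\mu}\,
Q_\mu(y|\rho c,\rho d)\,\varphi_{\rho c}(y)\varphi_{\rho d}(y).\label{key}
\end{align}
All series converge by Lemma \ref{est}. Multiply by $S_{\lambda/\mu}(c,d)$ and sum over
$\mu$. By Theorem \ref{structure} i) this gives \eqref{mainphi}.

i) Both sides of \eqref{mainK} are continuous, so we may assume $abT\ne0$. Choose $\rho$
with $\rho^2=Tab$. Put $u=a/\rho$ and $y=(u,ut,\dots,ut^{N-1})$. Then $1/(uT)=b/\rho$ and
$|\rho|\,\|y\|\le\max(|a|,|b|)<1$. By Theorem \ref{structure} iii),
$\rho^{|\nu|}H_\nu(y)=S_\nu(a,b)$. Hence
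\begin{equation}\label{frozen}
K_\rho(x,y)=\sum_\nu G_\nu(a,b)H_\nu(x)=\varphi_a(x)\varphi_b(x)/g(ab).
\end{equation}
So $\phi(\cdot|y,\rho,c,d)$ is the Koornwinder density with parameters $a,b,c,d$. By
Theorem \ref{structure} i) and Proposition \ref{skew},
\[
\rho^{|\mu|}Q_\mu(y|\rho c,\rho d)
=\sum_\nu S_{\mu/\nu}(\emptyset;\rho^2c,\rho^2d)S_\nu(a,b)=S_\mu(a,b;\rho^2c,\rho^2d).
\]
Thus \eqref{mainphi} becomes \eqref{mainK}.

It follows that $U=[Tabcd]_\lambda C_\lambda$ is a polynomial in $a,b,c,d$. Let $t\ne0$
and substitute $(a,b)\mapsto(sa,b/s)$, which fixes $ab$. Only the term $\mu=\lambda$
contributes to the coefficient of $s^{|\lambda|}$ in $U$, and this coefficient is
$[cd]_\lambda S_\lambda(a)$. It is nonzero by Proposition \ref{skew} iii), and it does not
involve $b$. A divisor $1-\omega abcd$ of $U$ with $\omega\ne0$ would be fixed by the
substitution, so it would divide this coefficient, which is impossible. Hence $U$ and
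$[Tabcd]_\lambda$ are coprime.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
i) By Theorem \ref{structure} i), ii),
\begin{equation}\label{pieri}
H_\lambda\varphi_c\varphi_d=g(cd)\sum_{\mu\subset\lambda}\sum_{\nu\supset\mu}
S_{\lambda/\mu}(c,d)[cd]_\mu G_{\nu/\mu}(c,d)H_\nu,
\end{equation}
absolutely and uniformly on $\TT^N$. Multiply by $\varphi_{a_1}\cdots\varphi_{a_m}f$ and
integrate. In iterating \eqref{rec} with odd $m$, append a zero parameter, since
$\varphi_0=1$.

ii) Suppose that $C_\lambda(a_1,\dots,a_m)$ satisfies a nontrivial polynomial equation
over $\CC[a_1,\dots,a_m]$. Divide the equation by the largest possible power of $a_m$ and
set $a_m=0$. This gives a nontrivial equation, of no larger degree, for
$C_\lambda(a_1,\dots,a_{m-1})$. So both rationality and algebraicity pass from $m$ to
$m-1$. Rationality for $m\le4$ follows from Theorem \ref{main}.

\emph{Step 1: $q=0$.} The integrand of $M_\lambda$ is a Laurent polynomial divided by a
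product of factors $1-a_rx_j^{\epsilon}$ and $1-tx_i^{\epsilon}x_j^{\epsilon'}$. Expand
these in geometric series and take the constant term in $x$. The result is a finite
linear combination of generating functions of the nonnegative integer solutions of
systems of linear equations. Such generating functions are rational
\cite[Chapter I]{St}.

From now on $q\ne0$. Put
\[
m_0=\begin{cases}4,&t\ne0,\\2N+2,&t=0,\end{cases}\qquad
\omega_n=\begin{cases}1-T^2q^{n-1}a_1a_2a_3a_4,&t\ne0,\\
1-q^{n-1}a_1\cdots a_{2N+2},&t=0.\end{cases}
\]
The polynomials $\omega_1,\omega_2,\dots$ are irreducible and pairwise non-proportional.
We claim that for $n\ge1$:
\begin{itemize}
\item[$(*)$] $C_\nu(a_1,\dots,a_{m_0})$ is rational. It has a pole along $\omega_n=0$ if
$\nu_1=n$, and it has none if $\nu_1<n$.
\end{itemize}

\emph{Step 2: $(*)$ for $t\ne0$.} By Theorem \ref{main} the reduced denominator is the
product of the factors $1-t^{2N-1-i}q^{j-1}a_1a_2a_3a_4$ over the cells $(i,j)$ of $\nu$.
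The cell $(1,n)$ gives $\omega_n$. No cell with $j<n$ does, because then
$|t^{2N-1-i}q^{j-1}|>|T^2q^{n-1}|$.

\emph{Step 3: $(*)$ for $t=0$.} For $k\in\mathbb Z_{\ge0}^N$ let
\[
B_k(x)=\prod_{r=1}^N\prod_{j=1}^N(a_rx_j^\pm)_{k_r}.
\]
Let $\mathcal F_n$ be the span of the $\mathsf m_\mu$ with $\mu_1\le n$ over the field
$\CC(a_1,\dots,a_N)$. It has dimension $\binom{N+n}N$, and it contains the
$\binom{N+n}N$ polynomials $B_k$ with $|k|\le n$. The value of $B_k$ at
$(a_1q^{l_1},\dots,a_Nq^{l_N})$ is nonzero exactly when $k_r\le l_r$ for all $r$. By this
triangularity the $B_k$ with $|k|\le n$ form a basis of $\mathcal F_n$.

Hence $H_\nu=\sum_{|k|\le\nu_1}\beta_kB_k$ with $\beta_k\in\CC(a_1,\dots,a_N)$. Since
$H_\nu\notin\mathcal F_{\nu_1-1}$, we have $\beta_l\ne0$ for some $l$ with $|l|=\nu_1$.
Multiplying $\varphi_{a_1}\cdots\varphi_{a_{m_0}}$ by $B_k$ replaces $a_r$ by $a_rq^{k_r}$,
where we set $k_r=0$ for $r>N$. As $f$ is now proportional to $\Delta$, Proposition
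\ref{known} ii) gives
\begin{equation}\label{typeI}
C_\nu(a_1,\dots,a_{2N+2})=\sum_{|k|\le\nu_1}\beta_k\,
\frac{\prod_{r<s}(a_ra_s)_{k_r+k_s}}{(a_1\cdots a_{2N+2})_{|k|}}.
\end{equation}
This is rational, and it has no pole along $\omega_n=0$ if $\nu_1<n$.

If $\nu_1=n$, it remains to show that
$\sum_{|k|=n}\beta_k\prod_{r<s}(a_ra_s)_{k_r+k_s}$ does not vanish identically on
$\omega_n=0$. Specialize $a_{N+r}=q^{-l_r}/a_r$ for $r\le N$, and $a_{2N+2}=q/a_{2N+1}$.
Then $\omega_n=0$. The factors $(a_ra_{N+r})_{k_r}=(q^{-l_r})_{k_r}$ annihilate all terms
except $k=l$. That term is a nonzero rational function of $a_1,\dots,a_N,a_{2N+1}$. This
proves $(*)$, and with it all the assertions of rationality.

\emph{Step 4: transcendence for $m=m_0+1$.} Write $v=a_{m_0+1}$ and
$C_\nu=C_\nu(a_1,\dots,a_{m_0})$. By \eqref{pieri} with $(c,d)=(v,0)$,
\[
F(v):=C_\lambda(a_1,\dots,a_{m_0},v)
=\frac{\sum_{\mu,\nu}S_{\lambda/\mu}(v)G_{\nu/\mu}(v)C_\nu}{\sum_\nu G_\nu(v)C_\nu}
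=\sum_{k\ge0}F_kv^k.
\]
A term of degree $k$ in the numerator has $\mu\subset\lambda$, $\mu\subset\nu$ and
$|\lambda/\mu|+|\nu/\mu|=k$. So $\nu_1\le\lambda_1+k$, with equality only if $\mu=\lambda$
and $\nu=\lambda^{(k)}:=(\lambda_1+k,\lambda_2,\dots,\lambda_N)$. The denominator has
constant term $1$, and its terms of degree at most $k$ have $\nu_1\le k<\lambda_1+k$. By
Proposition \ref{skew} iv),
\[
F_k=\frac{C_{\lambda^{(k)}}}{(q)_k}
+\text{a polynomial in the }C_\nu\text{ with }\nu_1<\lambda_1+k.
\]
By $(*)$, $F_k$ has a pole along $\omega_{\lambda_1+k}=0$. So the $F_k$ together have
infinitely many polar hypersurfaces.

Eisenstein's classical argument shows that this is impossible for an algebraic series.
Let $\mathcal R=\CC[a_1,\dots,a_{m_0}]$. Suppose that $L(v,F)=0$, where
$L\in\mathcal R[v,Z]$ is nonzero and of least degree in $Z$. Then
$\partial_ZL(v,F)=\beta v^s+O(v^{s+1})$ for some $s\ge0$ and $\beta\ne0$. For $k>s$,
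expand $L(v,F)$ around $\sum_{i<k}F_iv^i$ and take the coefficient of $v^{k+s}$. This
gives $\beta F_k\in\mathcal R[F_0,\dots,F_{k-1}]$. Hence all $F_k$ lie in
$\mathcal R[F_0,\dots,F_s,1/\beta]$, and they have only finitely many polar hypersurfaces
in total. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PM}]
Put $\tau=\sqrt t$ and $\DD=\DD_{0,0}$, and let $k(x,y)$ be the right side of
\eqref{product}. By Lemma \ref{est} iii) it suffices to prove that
\[
F_\lambda(y):=\av{k(\cdot,y)H_\lambda}=\tau^{|\lambda|}H_\lambda(y).
\]
Both sides are analytic in $(q,\tau)$, so we may assume that $0<\tau<q<1$ and that $(q,t)$
is generic.

We first show that $\DD_xk=\DD_yk$, by the residue method commonly used for such kernel
identities (compare \cite{KNS}). From the definitions,
$\DD_xk/k=\Sigma(x,y)-\Sigma_0(x)$, where $\Sigma_0(x)=\sum_{j,\epsilon}A_j(x_j^\epsilon)$
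and
\[
\Sigma(x,y)=\sum_{j=1}^N\sum_{w=x_j,\,1/x_j}\frac1{(1-w^2)(1-qw^2)}
\prod_{l\ne j}\frac{(1-\frac t{qw}x_l^\pm)}{(1-wx_l^\pm)}
\prod_{i=1}^N\frac{(1-\tau wy_i^\pm)}{(1-\frac\tau{qw}y_i^\pm)}.
\]
Take $x,y$ in general position and introduce
\begin{gather*}
\Psi_{x,y}(w)=\frac1{(1-qw^2)(1-\frac t{qw^2})}
\prod_{l=1}^N\frac{(1-\frac t{qw}x_l^\pm)}{(1-wx_l^\pm)}
\prod_{i=1}^N\frac{(1-\tau wy_i^\pm)}{(1-\frac\tau{qw}y_i^\pm)},\\
J_x(w)=\prod_{l=1}^N\frac{(1-twx_l^\pm)}{(1-wx_l^\pm)},\qquad
J(x)=\tfrac12\big(J_x(q^{-1/2})+J_x(-q^{-1/2})\big).
\end{gather*}

The form $\Psi_{x,y}(w)\,dw/w$ is regular at $0$ and $\infty$. Its residues at the points
$x_j$, $1/x_j$ and $\pm q^{-1/2}$ add up to
\[
-(1-t/q)\Sigma(x,y)-J(x)/(1-t).
\]
The substitution $w\mapsto\tau/(qw)$ turns the form into $-\Psi_{y,x}(w)\,dw/w$. So the
remaining residues add up to the negative of the same expression with $x$ and $y$
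exchanged. Hence $(1-t/q)\Sigma(x,y)+J(x)/(1-t)$ is symmetric in $x$ and $y$.

Next consider $J_x(w)\,dw/\big(w(1-qw^2)(1-tw^2)\big)$, which is regular at $\infty$. Its
residues at $0$ and $\pm1/\tau$ do not depend on $x$, since $J_x(\pm1/\tau)=t^N$. The other
residues add up to $-(1-t)\Sigma_0(x)-J(x)/(1-t/q)$. Hence
$(1-t/q)\Sigma_0(x)+J(x)/(1-t)$ is constant. Subtracting, and using $t\ne q$, we find that
$\Sigma(x,y)-\Sigma_0(x)$ is symmetric in $x$ and $y$. Thus $\DD_xk=\DD_yk$.

Let $F$ be $W$-invariant and holomorphic in $\Omega_{1/\tau}$. Since $\tau<q$, we may apply
$\DD$ term by term to its expansion from Lemma \ref{est} iii), at almost every point of
$\TT^N$. The resulting series converges uniformly, because $E_\mu=O(q^{-|\mu|})$. So
$\av{(\DD F)H_\mu}=E_\mu\av{FH_\mu}$. Applying this to $k(\cdot,y)$ gives, for almost all
$y\in\TT^N$,
\[
\DD F_\lambda(y)=\av{(\DD_yk)H_\lambda}=\av{(\DD_xk)H_\lambda}=E_\lambda F_\lambda(y).
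\]
Applying it to $F_\lambda$ gives $(E_\mu-E_\lambda)\av{F_\lambda H_\mu}=0$. Therefore
$F_\lambda=\theta_\lambda H_\lambda$ for some constants $\theta_\lambda$.

Finally, Proposition \ref{known} ii) with the parameters $\tau y_j$, $\tau/y_j$, $c$ and $0$
says that $\av{k(\cdot,y)\varphi_c}=\varphi_{\tau c}(y)$. We have
$\varphi_c=\sum_\lambda G_\lambda(c)H_\lambda$, and $G_\lambda(c)\ne0$ for $c\ne0$. Comparing
coefficients gives $\theta_\lambda=\tau^{|\lambda|}$, which proves \eqref{product}.

On the torus the factors of \eqref{product} that depend on $x,y$ come in nonzero conjugate
pairs, so $K_{\sqrt t}>0$. The kernels $K_{t^{k/2}}$ are its iterates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
By Lemma \ref{est} there is $\rho_0\in(0,1)$ such that $|K_\rho(x,y)-1|<1$ whenever
$|\rho|\,\|x\|\,\|y\|<\rho_0$. Then $K_\rho>0$ on the torus for $0<\rho<\rho_0$, and
$V_\rho(y,z)$ is holomorphic in all variables for $|\rho|\max(\|y\|,\|z\|)<\rho_0$.

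Suppose that $V_\rho$ is a Laurent polynomial for uncountably many $\rho\in(0,\rho_0)$. Then
one bound on its degree holds for uncountably many $\rho$. The Fourier coefficients of
$V_\rho$ are analytic in $\rho$, so this bound holds for all $\rho\in(0,\rho_0)$.

Take $y=z=(\eta/\rho,1,\dots,1)$ with $0<\rho<\eta<\rho_0$, and let $\rho\to0$. Then
$\rho^{|\lambda|}H_\lambda(y)$ tends to $\eta^n$ if $\lambda=(n)$, and to $0$ if $\lambda$ has
more than one row. By Lemma \ref{est} and dominated convergence,
$V_\rho(y,y)\to\av{p^2\Xi^2}/F(\eta^2)$, where
\[
\Xi=\sum_{n\ge0}\frac{\eta^n}{\kappa_{(n)}}H_{(n)},\qquad
F(w)=\sum_{n\ge0}\frac{w^n}{\kappa_{(n)}}=\sum_{n\ge0}\frac{(t)_n}{(q,t^N)_n}w^n.
\]
This is a limit of Laurent polynomials in $\eta$ of bounded degree, and it is holomorphic at
$\eta=0$. So it is a polynomial in $\eta$.

Evaluating \eqref{defG} at $(\eta,0,\dots,0)$ gives
$\sum_nG_{(n)/(k)}(a,b)\eta^n=\eta^k/(a\eta,b\eta)_\infty$. Hence, by Theorem
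\ref{structure} i) and Proposition \ref{known} iii),
\[
\av{\varphi_a\varphi_b\,\Xi^2}=\frac{g(ab)}{(a\eta,b\eta)_\infty^2}
\sum_{k\ge0}(Tab)_k\frac{\eta^{2k}}{\kappa_{(k)}}.
\]
The coefficient of $ab$ in $\varphi_a\varphi_b$ is $p^2/(1-q)^2$. Comparing the coefficients
of $ab$ we obtain
\[
\av{p^2\Xi^2}=(\mathrm{const}+4\eta^2)F(\eta^2)+(1-q)\,T\,F(q\eta^2).
\]
As $T\ne0$, the ratio $r(w)=F(qw)/F(w)$ must be a polynomial.

The recurrence for the coefficients of $F$ says that
\[
F(w)-(1+t^N/q)F(qw)+(t^N/q)F(q^2w)=w\big(F(w)-tF(qw)\big).
\]
Dividing by $F(w)$ we get
\[
1-w=r(w)\big(1+t^N/q-tw-(t^N/q)\,r(qw)\big).
\]
So $r$ divides $1-w$. Since $r(0)=1$, either $r=1$ or $r=1-w$. But
$r'(0)=-(1-t)/(1-t^N)$, which is neither $0$ nor $-1$ when $N\ge2$ and $t\ne0$. This is a
contradiction.
\end{proof}

\end{document}
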